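# A short proof of an explicit Weyl bound for ζ(1/2+it)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiary, Patel and Yang proved that $|\zeta(1/2+it)|\le 0.618\,t^{1/6}\log t$ for $t\ge3$. We give a short proof, which also lowers the constant to $0.595$. We apply the Cauchy–Schwarz inequality once, with multiplicative windows, to the whole tail of the Riemann–Siegel sum. The resulting sums are cut where the derivative of the phase is an integer, so no boundary terms arise.

## 1. Introduction

Explicit bounds $|\zeta(1/2+it)|\le C\,t^{1/6}\log t$ were given by Cheng and Graham [1] with $C=3$, by Platt and Trudgian [10] with $C=0.732$, and by Hiary [4] with $C=0.63$. Their proofs used an incorrect form of the Kusmin–Landau lemma. Hiary, Patel and Yang [5] repaired this and proved that $C=0.618$ is admissible for $t\ge 3$. Revers [11] refined their argument and, with further computation, obtained $C=0.611$. This is the best constant we know of in the literature. For very large $t$, the sub-Weyl bound of Patel and Yang [9] is stronger.

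We prove the following, which contains the main theorem of [5].

**Theorem.** *For all $t\ge3$,*
$$|\zeta(1/2+it)|\le 0.595\,t^{1/6}\log t .$$

### What is new

The main contribution is the shorter proof. In [4, 5, 11] the Riemann–Siegel sum is cut into blocks of length about $t^{1/3}$, and a third derivative test is applied to each block. Every block produces boundary terms, which are the main obstacle for $t$ of intermediate size. To control them, [5] uses an asymmetric Kusmin–Landau lemma, two three-way case analyses at the ends of a block, two choices of block length, and six ranges of $t\ge200$.

We difference first and cut afterwards. A single differencing, with windows $(x,\rho x]$, treats all scales at once and absorbs the weight $n^{-1/2}$ exactly. We then cut each differenced sum where the derivative of its phase is an integer. Each piece has a one-term bound (Section 2), and these bounds are summed by an elementary integral (Section 3). The resulting inequality applies with one choice of parameter as soon as the tail is nonempty. All the numerical work, in Section 4, can be checked by hand.

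The summation by parts in Section 2 is the classical argument of Kusmin [6] and Landau [7]. Multiplicative windows are familiar from Gallagher's mean value lemma [3]. Here they replace the additive shifts of Weyl and van der Corput.

### Quoted results

We quote two results, both of which are also used in [5] and [11]. Everything else is proved below.

**(I) The Riemann–Siegel formula with Gabcke's remainder** [2, pp. 9 and 65]. Let $t\ge200$ and $N=\sqrt{t/2\pi}$, and let $\vartheta$ be the real-valued Riemann–Siegel theta function. Then
$$e^{i\vartheta(t)}\zeta(1/2+it)=2\sum_{n\le N}\frac{\cos(\vartheta(t)-t\log n)}{\sqrt n}+E(t),\qquad |E(t)|\le \frac{\cos(\pi/8)}{\sqrt N}+\frac{0.127}{t^{3/4}}.$$
In particular, $|E(t)|<0.4$.

**(II) The initial interval.** For $3\le t\le200$ we have $|\zeta(1/2+it)|\le0.595\,t^{1/6}\log t$. This is recorded in [4, proof of Lemma 2.2]. It is a direct interval-arithmetic evaluation of the Euler–Maclaurin formula, and is unaffected by the error mentioned above.

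We write $e(x)=e^{2\pi ix}$ and $x_+=\max(x,0)$. The parameters $M$ and $N$ need not be integers.

## 2. Sums on which the derivative lies between consecutive integers

**Lemma.** *Let $0<\lambda\le1$. Let $g$ be a real $C^2$ function on a bounded interval $I$, with $g''\ge\lambda$ and $\ell\le g'\le \ell+1$ for some integer $\ell$. Let $v,w$ be monotone functions on $I$ with $0\le v\le V$ and $0\le w\le W$. Then*
$$\Big|\sum_{n\in I}v(n)w(n)e(g(n))\Big|\le\frac{4VW}{\sqrt{\pi\lambda}}.$$

*Proof.* Suppose that all sums of a sequence over subintervals of $I$ have modulus at most $K$. By Abel summation, multiplying the sequence by $v(n)$ preserves this property, with $VK$ in place of $K$. The same holds for $w$. Since the hypotheses pass to subintervals, we may assume $v=w=1$ and $V=W=1$. Replacing $g(x)$ by $g(x)-\ell x$, we may also assume $\ell=0$.

Put $B=2/\sqrt{\pi\lambda}>1$. We must bound the sum by $2B$. Choose a positive odd integer $m=2j+1$ with $|m-B|\le1$. If the sum has at most $m$ terms we are done, since $m\le B+1\le2B$.

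Otherwise let $a$ and $b$ be the first and last integers in $I$. Remove $j$ terms from each end of the sum, leaving $p\le n\le q$, where $p=a+j<q=b-j$. On $[a,b]$ we have
$$\lambda(x-a)\le g'(x)\le1-\lambda(b-x).$$
Hence the differences $\theta_n=g(n+1)-g(n)=\int_n^{n+1}g'$, for $p\le n<q$, increase with $n$ and lie in $[\Delta,1-\Delta]$, where $\Delta=\lambda(j+\frac12)=\lambda m/2$.

Put $z_n=e(g(n))$ and $c_n=\cot\pi\theta_n$. From $z_{n+1}=e(\theta_n)z_n$ we get $z_n+z_{n+1}=ic_n(z_n-z_{n+1})$. Summing over $p\le n<q$ gives
$$2\sum_{n=p}^q z_n=(1+ic_p)z_p+(1-ic_{q-1})z_q+i\sum_{p<n<q}(c_n-c_{n-1})z_n .$$
The $c_n$ decrease and satisfy $|c_n|\le\cot\pi\Delta$. Therefore
$$\Big|\sum_{n=p}^qz_n\Big|\le\frac1{\sin\pi\Delta}+\cot\pi\Delta=\cot\frac{\pi\Delta}2\le\frac2{\pi\Delta}=\frac{B^2}{m}.$$
Restoring the $m-1$ removed terms, we find that the whole sum has modulus at most
$$m-1+\frac{B^2}m=2B-1+\frac{(m-B)^2}{m}\le2B.\qquad\square$$

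## 3. The tail of the Riemann–Siegel sum

**Proposition.** *Let $t=2\pi N^2$, and suppose that $1\le M\le N$ and $M^3\ge2N^2$. Put*
$$S=\sum_{M<n\le N}n^{-1/2+it},\qquad L=\log\frac NM+\frac1M .$$
*Then*
$$|S|^2\le(M+1)\,L\,\Big(L+2.408\,\frac{N}{M^{3/2}}\,(L+1)\Big).$$

*Proof.* **Step 1: differencing.** Put $R=N/M$ and $\rho=1+1/M$, and let
$$A(x)=\sum_{\substack{M<n\le N\\ x<n\le\rho x}}n^{it}.$$
An integer $n\in(M,N]$ occurs in $A(x)$ exactly when $n/\rho\le x<n$. Since $\int_{n/\rho}^nx^{-3/2}\,dx=2(\sqrt\rho-1)n^{-1/2}$, we have
$$2(\sqrt\rho-1)\,S=\int_{M/\rho}^NA(x)\,x^{-3/2}\,dx .$$
Now $2(\sqrt\rho-1)\ge(\rho-1)/\sqrt\rho=1/\sqrt{M(M+1)}$, and $\int_{M/\rho}^Ndx/x\le L$. The Cauchy–Schwarz inequality gives
$$|S|^2\le M(M+1)L\int_{M/\rho}^N|A(x)|^2\,\frac{dx}{x^2}.$$

Expand the square. For $h\ge0$, the integers $n$ and $n+h$ in $(M,N]$ occur together when $(n+h)/\rho\le x<n$. This pair therefore receives the weight
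$$\Big(\frac{\rho}{n+h}-\frac1n\Big)_+=\frac1{M(n+h)}\Big(1-\frac{hM}n\Big)_+ .$$
For the diagonal $h=0$ we use $\sum_{M<n\le N}1/n\le L$. We obtain
$$|S|^2\le(M+1)L\Big(L+2\sum_{1\le h<R}|T_h|\Big),\tag{1}$$
where
$$T_h=\sum_{hM<n\le N-h}\frac1{n+h}\Big(1-\frac{hM}n\Big)e(g_h(n)),\qquad g_h(x)=N^2\log\Big(1+\frac hx\Big).$$

**Step 2: cutting.** Fix $h\ge1$. For $x\in(hM,N-h]$ write $y=\sqrt{x(x+h)}$, so that $x\le y\le x+h\le N$. Since $2x+h\ge 2y$,
$$-g_h'(x)=\frac{N^2h}{y^2}\ge1,\qquad g_h''(x)=\frac{N^2h(2x+h)}{y^4}\ge\frac{2N^2h}{y^3}.$$
So $(hM,N-h]$ is partitioned into intervals $I_k$, for integers $k\ge1$, defined by $k\le-g_h'(x)<k+1$. As $k+1\le2k$, on $I_k$ we have
$$\frac1N\sqrt{\frac kh}\le\frac1y\le\frac1N\sqrt{\frac{2k}h}.$$
It follows that, on $I_k$,
$$\frac1{x+h}\le\frac1N\sqrt{\frac{2k}h},\qquad 0<1-\frac{hM}x\le1-\frac{\sqrt{hk}}R,\qquad g_h''(x)\ge\lambda:=\frac{2k^{3/2}}{Nh^{1/2}}.$$

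If $I_k$ is nonempty, the middle inequality shows that $hk<R^2$. Then $\lambda\le2R^3/N=2N^2/M^3\le1$. Both weights in $T_h$ are monotone, so the Lemma applies, with $\ell=-k-1$. It bounds the contribution of $I_k$ to $T_h$ by
$$\frac1N\sqrt{\frac{2k}h}\,\Big(1-\frac{\sqrt{hk}}R\Big)\frac4{\sqrt{\pi\lambda}}=\frac{4\,\varphi(hk)}{\sqrt{\pi N}},\qquad\text{where }\ \varphi(s)=s^{-1/4}\Big(1-\frac{\sqrt s}R\Big).$$

**Step 3: summing.** The function $\varphi$ is nonnegative and decreasing on $(0,R^2]$. Hence
$$\sum_{1\le k<R^2/h}\varphi(hk)\le\frac1h\int_0^{R^2}\varphi(s)\,ds=\frac{8R^{3/2}}{15h},$$
and so
$$|T_h|\le\frac{32}{15\sqrt\pi}\cdot\frac{N}{hM^{3/2}}.$$
Insert this in (1), and use $\sum_{h<R}1/h\le1+\log R\le 1+L$ and $64/(15\sqrt\pi)<2.408$. $\square$

## 4. Proof of the Theorem

By (II) we may assume $t\ge200$. Write $t=2\pi u^6$, so that $N=u^3>5$. Since $2\pi(1.78)^6<200$, we have $u>1.78$. From $(2\pi)^{1/6}>1.3584$ and $\log2\pi>1.8378$ we get
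$$0.595\,t^{1/6}\log t\ge u\,(4.849\log u+1.485).\tag{2}$$

As in [8] and [4], we bound the start of the Riemann–Siegel sum trivially. For $5\le M\le N$,
$$\sum_{n\le M}\frac1{\sqrt n}\le\sum_{n=1}^5\frac1{\sqrt n}+\int_5^M\frac{dx}{\sqrt x}\le2\sqrt M-1.24 .$$
With $S$ as in the Proposition, (I) therefore gives
$$|\zeta(1/2+it)|\le4\sqrt M-2+2|S|.\tag{3}$$
We take $M=\min(u^3,4u^2)$.

**The case $u\le4$.** Here $M=N=u^3$ and $S=0$. By (2) and (3), it suffices to show that
$$F(u)=4.849\log u+1.485-4\sqrt u+2/u$$
is positive on $[1.78,4]$. The function $2\sqrt u+2/u$ is convex in $\log u$, and equals $4$ at $u=1$ and $4.5$ at $u=4$. Thus $uF'(u)=4.849-2\sqrt u-2/u>0$ on $[1,4]$, and
$$F(u)\ge F(1.78)>2.79+1.485-5.34+1.12>0 .$$

**The case $u\ge4$.** Here $M=4u^2\ge64$ and $M^3=64N^2$, so the Proposition applies. We have
$$\frac N{M^{3/2}}=\frac18,\qquad M+1\le\frac{65}{16}u^2,\qquad L\le\log\frac u4+\frac1{64}\le\log u-1.37 .$$
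Therefore
$$|S|^2\le\tfrac{65}{16}u^2\,(1.301L^2+0.301L)\le u^2(5.29L^2+1.23L)\le u^2(2.3L+0.27)^2 .$$
By (3),
$$|\zeta(1/2+it)|\le 8u-2+u(4.6L+0.54)\le u\,(4.6\log u+2.24)-2 .\tag{4}$$
Subtract the right side of (4) from the right side of (2), and divide by $u$. The result is
$$0.249\log u+\frac2u-0.755\ \ge\ 0.249\Big(\log u+\frac8u\Big)-0.755 .$$
The function $\log u+8/u$ has minimum $1+\log8>3.07$, and $0.249\cdot3.07>0.76$. So the difference is positive, and the Theorem follows. $\square$

**Remark.** For large $t$ a smaller $M$ is better. If $t\ge10^9$, then $u\ge20$, and we may take $M=2u^2$. Then $M+1\le2.0025u^2$ and $L\le\log u-0.69$, and the Proposition gives $|S|\le u(1.93L+0.45)$. By (3),
$$|\zeta(1/2+it)|\le u(3.86\log u+3.894)\le0.474\,t^{1/6}\log t+2\,t^{1/6}\qquad(t\ge10^9).$$
In particular, the constant $0.566$, obtained in [11] for $t\ge8.97\cdot10^{17}$, is admissible for $t\ge3\cdot10^9$.
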